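\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,indentfirst,cases}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathsf{D}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\title{A short proof of the viscous damping of a spherical gas bubble in an unbounded compressible liquid, for data of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
This paper concerns a spherical gas bubble surrounded by an unbounded viscous compressible liquid. Zhao and Zou proved that this free boundary problem is globally solvable, and that for small data the squared $\dot H^1$ distance to the equilibrium is $O((1+t)^{-1})$. A short proof of both results is given, and the smallness assumption is removed. Bernoulli's law bounds the density uniformly in time. One further energy inequality then yields both global existence and the decay rate.
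\end{abstract}

\section{Introduction}

A gas bubble oscillating in a liquid loses energy through sound radiation and viscous friction. The classical model of Rayleigh \cite{Ray} treats the liquid as incompressible and inviscid, and so contains neither effect. Keller and Kolodner \cite{KK} added compressibility to account for the observed damping.

For an inviscid compressible liquid, radiative decay was proved by Shapiro and Weinstein \cite{SW} in the linearized setting, and the nonlinear problem was studied by Zou \cite{Zou}. For a non-uniform bubble in an incompressible liquid, stability results are due to Lai and Weinstein \cite{LW} and to Hao, Luo and Yang \cite{HLY}. The case of a homogeneous bubble in a liquid that is both viscous and compressible was treated by Zhao and Zou \cite{ZZ}. Their two theorems are the subject of this paper; we know of no other proof of them.

Let $R(t)$ be the radius of the bubble, and let $\rho$ and $u$ be the density and radial velocity of the liquid. Fix the viscosity $\mu>0$ and the polytropic exponents $\gamma,\gamma_0>1$ of the liquid and the gas. Put $a=Ca/2>0$ and $\beta=2/We>0$, where $Ca$ and $We$ are the cavitation and Weber numbers. In the mass coordinate $x=\int_{R(t)}^r\rho s^2ds$, the Navier--Stokes equations and the interface conditions of \cite{ZZ} read
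\begin{numcases}{}
\rho_t+\rho^2(r^2u)_x=0, & $x>0,\ t>0,$ \label{mass}\\
u_t+ar^2(\rho^\gamma)_x=\mu r^2\left(\rho(r^2u)_x\right)_x, & $x>0,\ t>0,$ \label{mom}\\
R'=u|_{x=0}, & $t>0,$ \label{kin}\\
(a\rho^\gamma-\mu\rho r^2u_x)|_{x=0}=(a+\beta)R^{-3\gamma_0}-\beta R^{-1}, & $t>0,$ \label{dyn}\\
r=\Big(R^3+3\int_0^x\rho^{-1}dy\Big)^{1/3}=r_0+\int_0^tu\,ds, & $x>0,\ t>0,$ \label{rad}\\
(u,\rho,R)|_{t=0}=(u_0,\rho_0,R_0), & $x>0,$ \label{init}
\end{numcases}
where $r_0=(R_0^3+3\int_0^x\rho_0^{-1}dy)^{1/3}$. The equilibrium is $(u,\rho,R)=(0,1,1)$. We write $L^2=L^2(0,\infty)$, with norm $\|\cdot\|$ and inner product $(\cdot,\cdot)$, and use the solution class of \cite{ZZ}.

\begin{defi}\label{def}
A generalized solution on $[0,T]$ is a triple $(u,\rho,R)$ such that $\rho$ and $R$ are bounded above and away from zero,
$$u,\ r^2u_x,\ \rho-1,\ r^2(\log\rho)_x\in C([0,T];L^2),$$
$$u_t,\ \rho_t,\ r^2(\log\rho)_{xt}\in L^\infty(0,T;L^2),\qquad r^2u_{xt}\in L^2(0,T;L^2),$$
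and \eqref{mass}--\eqref{init} hold, the boundary values being understood as traces.
\end{defi}

\begin{thm}[Global existence and uniqueness]\label{exist}
Let $H(\rho)=\rho^{\gamma-1}-\gamma+(\gamma-1)\rho^{-1}$. Assume that $0<R_0<\infty$, $\inf\rho_0>0$, $\int_0^\infty H(\rho_0)dx<\infty$,
$$u_0,\quad r_0^2(u_0)_x,\quad r_0^2(\log\rho_0)_x,\quad r_0^2\left(\rho_0(r_0^2u_0)_x\right)_x\ \in L^2,$$
and that the data satisfy \eqref{dyn}. Then \eqref{mass}--\eqref{init} has exactly one global generalized solution.
\end{thm}

This is \cite[Theorem 1.2]{ZZ}. The requirement that the data satisfy \eqref{dyn} is not listed there, but no generalized solution exists without it (Remark \ref{compat}).

\begin{thm}[Viscous damping]\label{damp}
For all data as in Theorem \ref{exist}, there is a constant $C$, depending on the data, such that for $t\geq0$
\begin{equation}\label{decay}
\|r^2u_x\|^2+\Big\|\frac ur\Big\|^2+\|r^2\rho_x\|^2+(R-1)^2\leq C(1+t)^{-1}.
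\end{equation}
\end{thm}

In \cite[Theorem 1.3]{ZZ} this estimate is obtained when $\|u_0\|^2+\int H(\rho_0)dx+\|r_0^2(\log\rho_0)_x\|^2+(R_0-1)^2$ is small. The argument there rests on four functionals: the energy, the Bresch--Desjardins entropy, and their analogues for the time derivative. They are estimated once on truncated domains, to construct the solution by compactness, and again on the half-line, to obtain decay. The entropy produces a boundary term, which is controlled by solving an equation for $\rho|_{x=0}$. Smallness is used in that step and in closing the entropy estimate.

The present proof needs no entropy, no equation for $\rho|_{x=0}$ and no truncation. Bernoulli's law bounds $\rho$ from both sides using the basic energy alone. The gradient of $\log\rho$ obeys a damped ordinary differential equation forced by $u_t$, so it needs no energy estimate. Finally, we differentiate the weak form of the system in time and freeze the Hessian of the potential energy at the equilibrium. All nonlinear terms, in the interior and on the boundary, then obey the single bound \eqref{error}.

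Several ingredients are borrowed. The basic energy identity, the bound on $ru^2$, the use of a time-differentiated energy and the final weighted Gronwall argument are in \cite{ZZ}, and are proved again here. Bounding the density by integrating the momentum equation goes back to Kazhikhov and Shelukhin \cite{KS}, and the sign argument that makes the bound uniform in time is that of Zlotnik \cite{Zl}. For related results on symmetric flows, see \cite{Ji,NNY} outside a fixed ball and \cite{ZD} with a free boundary. Estimating the effective viscous flux by the acceleration is familiar from Hoff \cite{Ho} and is also done in \cite{ZZ}. Local existence by contraction in Lagrangian variables is a standard method; see for example \cite{Da}. The only result we quote, apart from elementary analysis, is Lions' theorem on linear parabolic equations, stated in Section 3.

All constants may depend on $a,\beta,\mu,\gamma,\gamma_0$. Constants $c_k,C_k$ depend in addition only on a parameter $k$ introduced below. Constants $c,C$ may depend on the initial data, but never on time. Integrals in $x$ without limits are over $(0,\infty)$.

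Section 2 puts the system in weak form. Section 3 proves local existence and uniqueness. Section 4 contains the uniform estimates and the proofs of both theorems.

\section{The bubble-liquid system in weak form}

Let $\omega(x)=(1+3x)^{1/3}$ be the value of $r$ at the equilibrium. Set
$$\D\varphi=(\omega^2\varphi_x,\ \varphi/\omega),\qquad V=\{\varphi\in L^2:\D\varphi\in L^2\},\qquad\|\varphi\|_V^2=\|\varphi\|^2+\|\D\varphi\|^2.$$
We identify $V\subset L^2\subset V'$ and denote the duality pairing by $\pair{\cdot}{\cdot}$. Since $\omega^2=o(x)$, a cut-off shows that functions of bounded support are dense in $V$. Elements of $V$ vanish at infinity and $\int\omega^{-4}dx=1$, so
\begin{equation}\label{sob}
\|\varphi\|_\infty\leq\|\omega^2\varphi_x\|\leq\|\D\varphi\|,\qquad\varphi\in V.
\end{equation}

We take the position $r$ as the unknown, and write
$$\D r=(\alpha,\lambda),\qquad v=\rho^{-1}=r^2r_x=\alpha\lambda^2,\qquad\ell=\log v,\qquad R=r(0)=\lambda(0).$$
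For $k\geq1$, call $r$ \emph{$k$-admissible} if $\D r$ takes values in the square $[k^{-1},k]^2$ and $v-1\in L^2$. In that case $r$ is comparable to $\omega$. Note that $\D\omega=(1,1)$ and
\begin{equation}\label{avg}
\lambda^3=\frac{R^3+3\int_0^xv\,dy}{1+3x},\qquad\alpha=v\lambda^{-2}.
\end{equation}
Thus $\lambda^3$ is an average of $R^3$ and of values of $v$. Positive upper and lower bounds for $R$ and $v$ therefore give such bounds for $\alpha$ and $\lambda$.

Define the potential energies
$$\Pi(v)=a\int_1^v(1-s^{-\gamma})ds=\frac{aH(1/v)}{\gamma-1},\qquad P(R)=\int_1^R\left(as^2+\beta s-(a+\beta)s^{2-3\gamma_0}\right)ds.$$
Both are strictly convex, with minimum $0$ at $1$. Moreover $P''\geq\beta$, and $P(R)\to\infty$ as $R\to0$ or $R\to\infty$. Introduce the smooth functions
$$W(\alpha,\lambda)=\Pi(\alpha\lambda^2),\qquad b(\alpha,\lambda)=\mu\,\mathrm{diag}(\lambda^2/\alpha,\ 2\alpha)$$
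on $(0,\infty)^2$. For admissible $r$, define $B_r:V\to V'$ and $G_r\in V'$ by
\begin{align*}
\pair{B_r\psi}{\varphi}&=\int b(\D r)\D\psi\cdot\D\varphi\,dx=\mu\int\Big(\frac{r^4}{v}\psi_x\varphi_x+\frac{2v}{r^2}\psi\varphi\Big)dx,\\
\pair{G_r}{\varphi}&=\int\nabla W(\D r)\cdot\D\varphi\,dx+P'(R)\varphi(0)=\int\Pi'(v)(r^2\varphi)_xdx+P'(R)\varphi(0).
\end{align*}
If $r$ and $\tilde r$ are $k$-admissible and $r-\tilde r\in V$, the definitions, the mean value theorem and \eqref{sob} give
\begin{gather}
\pair{B_r\varphi}{\varphi}\geq c_k\|\D\varphi\|^2,\qquad|\pair{B_r\psi}{\varphi}|\leq C_k\|\D\psi\|\|\D\varphi\|,\label{coer}\\
\|(B_r-B_{\tilde r})\psi+G_r-G_{\tilde r}\|_{V'}\leq C_k(1+\|\D\psi\|_\infty)\|\D(r-\tilde r)\|.\label{lip}
\end{gather}
Along a $k$-admissible path with $r_t=w\in L^2(0,T;V)$ and $\D w$ bounded, the chain rule shows that the time derivatives of $B_r$ and $G_r$ satisfy
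\begin{equation}\label{dot}
|\pair{\dot B\psi}{\varphi}|\leq C_k\|\D w\|_\infty\|\D\psi\|\|\D\varphi\|,\qquad\dot G=A_rw.
\end{equation}
Here $A_r:V\to V'$ is the symmetric operator, of norm at most $C_k$, given by
$$\pair{A_rw}{\varphi}=\int\nabla^2W(\D r)\D w\cdot\D\varphi\,dx+P''(R)w(0)\varphi(0).$$

In terms of the effective viscous flux
$$F=\mu v^{-1}(r^2u)_x+\Pi'(v),$$
equation \eqref{mom} is $u_t=r^2F_x$. Since $(r^2u)_x=r^2u_x+2vu/r$, condition \eqref{dyn} is
\begin{equation}\label{bc}
R^2F(0)=P'(R)+2\mu Ru(0).
\end{equation}
The first lemma is a statement at a fixed time.

\begin{lem}[Weak form and $L^\infty$ control]\label{flux}
Let $r$ be $k$-admissible, $u\in V$ and $f\in L^2$. Then $f+B_ru+G_r=0$ if and only if $r^2F_x=f$ and \eqref{bc} holds. In this case $F\in V$, and
\begin{align}
|R-1|&\leq C_k(\|f\|+\|\D u\|),\label{R}\\
N:=\|\D u\|_\infty+\|\D r-\D\omega\|_\infty&\leq C_k(\|f\|+\|\D u\|+\|\ell\|_\infty).\label{N}
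\end{align}
\end{lem}

\begin{proof}
From $r_x=v/r^2$ we get
$$\frac{(r^2u)_x(r^2\varphi)_x}{v}=\frac{r^4}{v}u_x\varphi_x+\frac{2v}{r^2}u\varphi+2(ru\varphi)_x.$$
Hence, for $\varphi$ of bounded support and then by density for all $\varphi\in V$,
\begin{equation}\label{div}
\pair{B_ru}{\varphi}=\mu\int\frac{(r^2u)_x(r^2\varphi)_x}{v}dx+2\mu Ru(0)\varphi(0).
\end{equation}
It follows that
$$\pair{B_ru+G_r}{\varphi}=\int F(r^2\varphi)_xdx+\left(P'(R)+2\mu Ru(0)\right)\varphi(0).$$
Taking first $\varphi$ compactly supported in $(0,\infty)$, and then integrating by parts for general $\varphi$ of bounded support, proves the equivalence.

As $F\in L^2$ and $r^2F_x=f$, we have $F\in V$. By \eqref{sob}, $\|F\|_\infty\leq C_k\|f\|$ and $\|u\|_\infty\leq\|\D u\|$. Now \eqref{R} follows from \eqref{bc} and $|P'(R)|\geq\beta|R-1|$. The identity $\mu r^2u_x=v(F-\Pi'(v)-2\mu u/r)$ bounds $\|\D u\|_\infty$ as claimed. Finally, \eqref{avg} gives $\|\D r-\D\omega\|_\infty\leq C_k(|R-1|+\|\ell\|_\infty)$.
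\end{proof}

The system has thus become
\begin{equation}\label{weak}
u_t+B_ru+G_r=0,\qquad r=r_0+\int_0^tu\,ds,\qquad u|_{t=0}=u_0.
\end{equation}
By a \emph{solution of \eqref{weak}} on $[0,T]$ we mean one with $u\in H^1(0,T;V)$, $u_t\in L^\infty(0,T;L^2)$ and $r(t)$ $k$-admissible for some fixed $k$. By \eqref{avg} and Lemma \ref{flux}, every generalized solution is a solution of \eqref{weak}. The next lemma gives the converse, together with the only estimate of $\rho_x$ that we need.

\begin{lem}[Control of the density gradient]\label{grad}
A solution of \eqref{weak} with $\ell_0=\ell|_{t=0}\in V$ defines a generalized solution, and
\begin{equation}\label{ell}
\|\ell(t)\|_\infty\leq\|\omega^2\ell_x(t)\|\leq e^{-c_kt}\|\ell_0\|_V+C_k\int_0^te^{-c_k(t-s)}\|u_t(s)\|ds.
\end{equation}
\end{lem}

\begin{proof}
Differentiating $v=r^2r_x$ gives $v_t=(r^2u)_x$, which is \eqref{mass}. Hence $\ell\in W^{1,\infty}(0,T;L^2)$ and
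\begin{equation}\label{ode}
\mu\ell_t+\Pi'(e^\ell)=F.
\end{equation}
The function $\Pi'(e^\ell)=a(1-e^{-\gamma\ell})$ has derivative at least $\mu c_k>0$ on the range of $\ell$. Subtract \eqref{ode} at two points $x<x'$, apply the mean value theorem, and solve the resulting linear equation in $t$. This gives
$$|\ell(x',t)-\ell(x,t)|\leq\int_x^{x'}\Big(e^{-c_kt}|\ell_0'(y)|+\frac1\mu\int_0^te^{-c_k(t-s)}|F_x(y,s)|ds\Big)dy.$$
So $\ell(\cdot,t)$ is locally absolutely continuous and $|\ell_x|$ is bounded by the integrand. Since $F_x=u_t/r^2$, Minkowski's inequality and \eqref{sob} yield \eqref{ell}.

Now $\ell,F\in L^\infty(0,T;V)$, so $\ell_t\in L^\infty(0,T;V)$ by \eqref{ode}. Thus $u,\ell\in C([0,T];V)$, while $r/\omega\in C([0,T];L^\infty)$ by \eqref{sob}. This gives the regularity in Definition \ref{def}. The remaining equations follow from Lemma \ref{flux} and the definitions of $v$ and $R$.
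\end{proof}

\begin{rem}\label{compat}
Any generalized solution has $F\in C([0,T];L^2)\cap L^\infty(0,T;V)$. Hence $F$ is weakly continuous in $V$, and both sides of \eqref{bc} are continuous on $[0,T]$. Its initial data must therefore satisfy \eqref{dyn}.
\end{rem}

\section{Construction of the local solution and uniqueness}

Let $Z_T=L^2(0,T;V)\cap H^1(0,T;V')$. We use the following classical results of J.-L. Lions \cite[Chapter XVIII]{DL}.

First, $Z_T\subset C([0,T];L^2)$, and for $z,\zeta\in Z_T$ the function $(z,\zeta)$ is absolutely continuous with derivative $\pair{z_t}{\zeta}+\pair{\zeta_t}{z}$. Second, let $T\leq1$ and let $B(t):V\to V'$ be a weakly measurable family of linear operators obeying the bounds \eqref{coer}. For $z_0\in L^2$ and $h\in L^2(0,T;V')$, the problem $z_t+Bz=h$, $z|_{t=0}=z_0$ has a unique solution in $Z_T$, and
\begin{equation}\label{lions}
\|z\|_{L^\infty_tL^2}+\|z\|_{L^2_tV}\leq C_k\left(\|z_0\|+\|h\|_{L^2_tV'}\right).
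\end{equation}

\begin{prop}[Local existence and uniqueness]\label{local}
Let $r_0$ be $k$-admissible, $u_0\in V$ and $u_1:=-B_{r_0}u_0-G_{r_0}\in L^2$. Let $m\geq1+\|u_0\|_V+\|u_1\|$. Then \eqref{weak} has a solution with $u_t\in Z_T$, for some $T>0$ depending only on $k$ and $m$. On any time interval, \eqref{weak} has at most one solution.
\end{prop}

\begin{proof}
\textbf{Step 1.} The linear problem.

Let $S$ be the closed subset of $L^2(0,T;V)$ defined by $\|\D w(t)\|+\|\D w(t)\|_\infty\leq M$ for almost every $t$. We will fix $M$ in terms of $k$ and $m$, and then take $T\leq1$ small in terms of $k$ and $M$. For $w\in S$, the path $r=r_0+\int_0^tw\,ds$ is $2k$-admissible once $MT\leq1/(2k)$. We solve
\begin{equation}\label{lin}
u_t+B_ru+G_r=0,\qquad u|_{t=0}=u_0
\end{equation}
by first solving its time derivative,
$$z_t+B_rz=-\dot G-\dot Bu_0-\dot B\int_0^tz\,ds,\qquad z|_{t=0}=u_1.$$
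By \eqref{dot}, the first two terms on the right have norm at most $C_kmM\sqrt T$ in $L^2_tV'$. The last has norm at most $C_kMT\|z\|_{L^2_tV}$. For small $T$, \eqref{lions} and a Neumann series give a solution $z\in Z_T$ with $\|z\|_{L^\infty_tL^2}+\|z\|_{L^2_tV}\leq C_km$.

Put $u=u_0+\int_0^tz\,ds$. Then $u_t+B_ru+G_r$ has zero time derivative and vanishes at $t=0$, so $u$ is the solution of \eqref{lin}. By \eqref{N},
$$\|\D u(t)\|+\|\D u(t)\|_\infty\leq C_km.$$
The right-hand side does not depend on $M$, and we take it as $M$. Then $w\mapsto u$ maps $S$ into itself.

\textbf{Step 2.} Contraction and uniqueness.

Let $w,\tilde w\in S$ have images $u,\tilde u$. The difference $u-\tilde u$ vanishes at $t=0$ and satisfies
$$(u-\tilde u)_t+B_r(u-\tilde u)=(B_{\tilde r}-B_r)\tilde u+G_{\tilde r}-G_r.$$
By \eqref{lip} and \eqref{lions},
\begin{equation}\label{contr}
\|u-\tilde u\|_{L^2_tV}\leq C_k(1+M)T\|w-\tilde w\|_{L^2_tV}.
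\end{equation}
For small $T$ the map is a contraction, and its fixed point is the required solution.

Any two solutions of \eqref{weak} on a compact interval are $k$-admissible for a common $k$. By \eqref{N}, they satisfy $\|\D u\|_\infty,\|\D\tilde u\|_\infty\leq M$ for some $M$. Thus \eqref{contr} holds with $w=u$ and $\tilde w=\tilde u$, and they agree for a time depending only on $k$ and $M$. Repeating the argument covers the whole interval.
\end{proof}

\section{Uniform estimates and viscous damping}

Take data as in Theorem \ref{exist}. Since $r_0\geq R_0$, we have $(\log\rho_0)_x\in L^2$, so $\log\rho_0$ is uniformly continuous. Together with $\int H(\rho_0)dx<\infty$, this forces $\rho_0\to1$ at infinity. Hence $\log\rho_0$ is bounded, and $H(\rho_0)$ is comparable to $(\log\rho_0)^2$. It follows that $r_0$ is admissible and $u_0,\ell_0\in V$. By Lemma \ref{flux}, $u_1=r_0^2F_x|_{t=0}\in L^2$.

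Proposition \ref{local} and Lemma \ref{grad} now give a unique generalized solution. Let $[0,T^*)$ be the maximal interval on which it exists with $u_t\in Z_T$ for every $T<T^*$. The estimates below hold on this interval, with constants independent of $T^*$.

\begin{lem}[Basic energy]\label{energy}
We have $c\leq R\leq C$, $r\geq c\,\omega$, $\|u\|\leq C$, and
\begin{equation}\label{diss}
\mu\int_0^{T^*}\|ru^2\|_\infty dt\leq\int_0^{T^*}\pair{B_ru}{u}dt\leq C.
\end{equation}
\end{lem}

\begin{proof}
Pairing \eqref{weak} with $u$ gives
$$\frac d{dt}\Big(\frac12\|u\|^2+\int\Pi(v)dx+P(R)\Big)+\pair{B_ru}{u}=0.$$
This gives the bounds on $R$ and $\|u\|$, and the second inequality in \eqref{diss}. The first follows by integrating
$$|(ru^2)_x|=\Big|2ruu_x+\frac{vu^2}{r^2}\Big|\leq\frac{r^4u_x^2}{v}+\frac{2vu^2}{r^2},$$
since $u\in L^2$ implies $\liminf_{x\to\infty}ru^2=0$. Finally, the set where $v<\frac12$ has measure at most $\Pi(\frac12)^{-1}\int\Pi(v)dx\leq C$. Hence $r^3\geq R^3+\frac32(x-C)_+\geq c\,\omega^3$.
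\end{proof}

\begin{lem}[Uniform bounds of the density]\label{density}
We have $\|\ell\|_\infty\leq C$. Consequently $r(t)$ is $k$-admissible for a single $k$ depending only on the data, and $\int_0^{T^*}\|\D u\|^2dt\leq C$.
\end{lem}

\begin{proof}
Set
$$\Phi=\int_x^\infty\frac u{r^2}dy,\qquad Q=2\int_x^\infty\frac{u^2}{r^3}dy.$$
By Lemma \ref{energy}, $\int r^{-4}dx\leq C$. Therefore $|\Phi|\leq C$ and $0\leq Q\leq C\|ru^2\|_\infty$. Since $u_t/r^2=F_x$ and $F$ vanishes at infinity, $\Phi_t=-F-Q$. Adding \eqref{ode} gives Bernoulli's law
\begin{equation}\label{bern}
(\mu\ell+\Phi)_t=-\Pi'(e^\ell)-Q.
\end{equation}

Fix $(x,t)$ with $\ell(x,t)\neq0$. Let $s$ be the last zero of $\ell(x,\cdot)$ in $[0,t]$, or $s=0$ if there is none. On $(s,t]$ both $\ell$ and $\Pi'(e^\ell)$ have the sign of $\ell(x,t)$. Multiply \eqref{bern} by this sign, integrate over $(s,t)$, and discard the nonpositive pressure term. By \eqref{diss},
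$$\mu|\ell(x,t)|\leq\mu\|\ell_0\|_\infty+2\sup|\Phi|+\int_0^tQ(x,\tau)d\tau\leq C.$$
The other assertions follow from \eqref{avg}, \eqref{coer} and Lemma \ref{energy}.
\end{proof}

From now on $k$ is fixed. Let $A=A_\omega$, which is independent of time. Since $\Pi'(1)=0$ and $\Pi''(1)=\gamma a$,
$$\pair{A\varphi}{\varphi}=\gamma a\|(\omega^2\varphi)_x\|^2+P''(1)\varphi(0)^2.$$
By \eqref{div} with $r=\omega$, this is comparable to $\pair{B_\omega\varphi}{\varphi}$, and hence to $\|\D\varphi\|^2$. Thus the energy $E=\|u_t\|^2+\pair{Au}{u}$ satisfies
\begin{equation}\label{equiv}
cE\leq\|u_t\|^2+\|\D u\|^2\leq CE,\qquad N^2\leq C(E+\|\ell\|_\infty^2),
\end{equation}
where the last inequality is \eqref{N} with $f=u_t$.

\begin{lem}[Energy estimate for the time derivative]\label{high}
We have
\begin{equation}\label{main}
E'+c\|\D u_t\|^2\leq CN^2\|\D u\|^2.
\end{equation}
Moreover $E\leq C$ and $\int_0^{T^*}E\,dt\leq C$.
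\end{lem}

\begin{proof}
Differentiating \eqref{weak} in time gives
\begin{equation}\label{diff}
u_{tt}+B_ru_t+Au=h,\qquad h=-\dot Bu-(A_r-A_\omega)u.
\end{equation}
The functions $\nabla^2W$ and $P''$ are Lipschitz on $[k^{-1},k]^2$ and $[k^{-1},k]$ respectively, and $|R-1|=|\lambda(0)-1|\leq N$. So \eqref{dot} and \eqref{sob} give
\begin{equation}\label{error}
|\pair{h}{\varphi}|\leq CN\|\D u\|\|\D\varphi\|,\qquad\varphi\in V.
\end{equation}
Pair \eqref{diff} with $u_t$. Then \eqref{coer}, \eqref{error} and Young's inequality give \eqref{main}.

By \eqref{equiv} and Lemma \ref{density}, $N^2\leq C(1+E)$ and $\|\D u\|^2$ is integrable in time. Gronwall's inequality applied to \eqref{main} therefore yields
$$E\leq C,\qquad N\leq C,\qquad\int_0^{T^*}\|\D u_t\|^2dt\leq C.$$
Next pair \eqref{diff} with $u$:
$$\|u_t\|^2=\frac d{dt}(u_t,u)+\pair{B_ru_t+Au-h}{u}\leq\frac d{dt}(u_t,u)+C\left(\|\D u_t\|^2+\|\D u\|^2\right).$$
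Since $|(u_t,u)|\leq E^{1/2}\|u\|\leq C$, integration gives $\int_0^{T^*}\|u_t\|^2dt\leq C$. Hence $\int_0^{T^*}E\,dt\leq C$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{exist}.}
By Lemmas \ref{energy}--\ref{high}, $r(t)$ is $k$-admissible and $\|u(t)\|_V+\|u_t(t)\|\leq C$ on $[0,T^*)$. Proposition \ref{local} thus continues the solution from any $t_0<T^*$ for a time independent of $t_0$. Both $u$ and $u_t$ match at $t_0$, so the continued solution still has $u_t\in Z_T$. Hence $T^*=\infty$. Every generalized solution solves \eqref{weak}, so uniqueness also follows from Proposition \ref{local}.\hfill$\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{damp}.}
By Lemma \ref{high}, $\|u_t\|$ is square integrable in time. By \eqref{ell} and Young's convolution inequality, so is $\|\ell\|_\infty$. Then \eqref{equiv} gives $\int_0^\infty N^2dt\leq C$. Since $\|\D u\|^2\leq CE$, \eqref{main} implies
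$$\left((1+t)E\right)'\leq E+CN^2(1+t)E.$$
Both $E$ and $N^2$ are integrable, so Gronwall's inequality gives $E\leq C(1+t)^{-1}$. By \eqref{equiv} and \eqref{R}, and because $r$ is comparable to $\omega$,
$$\|r^2u_x\|^2+\Big\|\frac ur\Big\|^2+(R-1)^2\leq CE\leq C(1+t)^{-1}.$$
Finally, \eqref{ell} and the inequality $1+t\leq(1+s)(1+t-s)$ give
$$\|r^2\rho_x\|\leq C\|\omega^2\ell_x\|\leq Ce^{-ct}+C\int_0^te^{-c(t-s)}(1+s)^{-1/2}ds\leq C(1+t)^{-1/2}.$$
This proves \eqref{decay}.\hfill$\square$

\end{document}
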